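\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Transcendental periods in the spectral action]{Transcendental periods in the spectral action of compact Bianchi IX gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Before the integration in time, the Seeley-de Witt coefficients of Bianchi IX metrics are known to be mixed Tate periods, and for gravitational instantons they are modular forms of weight 2. We study the integrated coefficients $a_{2n}$ for Hitchin's compact self-dual Einstein orbifolds $O_k$, which are spin when $k$ is odd. They are periods of the modular curve $X_1(k)$, and $a_0$, $a_2$, $a_4$ are algebraic. We prove that $a_6(O_k)$ is transcendental for every odd $k\geq 5$, and that it is a linear form in logarithms of algebraic numbers exactly when $X_1(k)$ has genus zero. Thus, from $k=11$ on, the underlying $1$-motives are not mixed Tate. For any $m$ and all sufficiently large odd $k$, the coefficients $a_6,a_8,\dots,a_{2m}$ are shown to be linearly independent over $\Qb$ modulo such linear forms. The proofs are unconditional. They combine an exact heat kernel calculation at all orders with the $\ell$-adic analysis of the poles of the modular forms and the analytic subgroup theorem.
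\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We prove in this paper that the spectral action of Hitchin's compact Bianchi IX gravitational instantons contains transcendental periods of modular curves, and that these periods cannot be written in terms of logarithms once the curve has positive genus.

\smallskip

The arithmetic study of the spectral action \cite{ChaConSAP} began with a rationality conjecture for Robertson-Walker metrics \cite{ChaConRW}. It was proved in \cite{FGK} and extended to Bianchi IX metrics in \cite{FFM1}. Two structures were then found behind the rational coefficients. If the scale factors and their derivatives are treated as independent variables, the Seeley-de Witt densities are periods of mixed Tate motives \cite{FatMar,FFM3}. If the metric is one of the self-dual Einstein metrics of \cite{Tod,Hit1,BabKor}, with rational parameters, then Fan, Fathizadeh and Marcolli \cite{FFM2} showed that the densities are meromorphic modular forms of weight 2.

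These results concern the densities before the integration in time. The coefficients of the action are their integrals, and in the analogy with quantum field theory drawn in \cite{FFM2} it is the integrals that correspond to Feynman periods. The motives of Feynman graphs are known not to be mixed Tate in general \cite{BelBro,BrSch}. We address the corresponding question for the spectral action, and we answer it for the numbers themselves.

\smallskip

The only smooth compact self-dual Einstein manifolds of positive scalar curvature are $S^4$ and $\mathbb{CP}^2$, but the Bianchi IX family contains an infinite sequence of compact orbifolds. For each $k\geq3$, Hitchin \cite{Hit1,Hit2} constructed an $SO(3)$-invariant self-dual Einstein metric on $S^4$ with cone angle $2\pi/(k-2)$ along an embedded $\mathbb{RP}^2$. We denote this orbifold by $O_k$ and normalize it by $\mathrm{Ric}=3g$, so that $O_3$ is the unit sphere. It is spin exactly when $k$ is odd, and its Dirac operator then has an expansion
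\begin{equation}\label{HeatEq}
\mathrm{Trace}\big(\exp(-tD^2)\big)\sim t^{-2}\sum_{n\geq0}a_{2n}(O_k)\,t^n\qquad(t\to0^+).
\end{equation}
Let $\cL\subset\mathbb{C}$ be the $\Qb$-vector space spanned by $1$ and all logarithms of non-zero algebraic numbers. For odd $k\geq5$ we prove the following statements (Theorems \ref{PeriodThm}, \ref{a6Thm} and \ref{AllThm}).
\begin{itemize}
\item The $a_{2n}(O_k)$ lie in a finite-dimensional $\Qb$-space of periods of $X_1(k)$, and $a_0,a_2,a_4$ are algebraic.
\item The number $a_6(O_k)$ is always transcendental. It belongs to $\cL$ if and only if $k\leq9$.
\item For each $m\geq3$ and all sufficiently large $k$, the numbers $a_6(O_k),\dots,a_{2m}(O_k)$ are linearly independent over $\Qb$ modulo $\cL$.
\end{itemize}

\smallskip

Section \ref{PrelimSec} recalls the heat expansion and the theorems of Baker and W\"ustholz. These theorems give criteria for the transcendence of integrals on curves, which are treated in full in \cite{HubWus}. To apply them here we must show that the residues of our differentials survive in an abelian quotient of the Jacobian about which we know only that it is non-zero.

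In Section \ref{InstantonSec} we write the instantons in a form suited to this purpose and express $a_{2n}(O_k)$ as the integral of a differential $\omega_n$ between two cusps of $X_1(k)$. Away from the cusps, the residues of $\omega_n$ occur at the complex times where the conformal structure degenerates. We call these points folds.

Section \ref{ResidueSec} treats a hyperk\"ahler limit of the instantons, in which the residue of $\omega_n$ at a fold becomes a polynomial $R_n$ in one variable. We compute $R_3$ completely, and show for every $n\geq3$ that $R_n'(3)$ is a non-zero multiple of the Bernoulli number $B_{2n}$. The heat kernel calculation behind this formula is given in Appendix \ref{MehlerApp}.

In Section \ref{ArithSec} we show that this limit governs the true residues $\ell$-adically. The folds are Lam\'e curves in the sense of Zapponi \cite{Zap}, who determined those that are $\ell$-adically close to a cusp and the local Galois action on them. We isolate one cycle of the inertia group, compute the residues along it, and prove that it has infinite order in every non-zero quotient of the Jacobian over $\Q$. The last step adapts Mazur's use of Fourier expansions at a cusp \cite{Maz}. The main theorems are deduced in Section \ref{MainSec}.

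\section{Heat expansion and periods of curves}\label{PrelimSec}

\subsection{Seeley-de Witt densities}

On a Riemannian spin $4$-manifold, the kernel $K_t$ of $\exp(-tD^2)$ satisfies
\[
\tr K_t(x,x)\sim(4\pi t)^{-2}\sum_{n\geq0}h_n(x)\,t^n,\qquad h_0=4.
\]
Here $h_n$ is a universal rational linear combination of complete contractions, of weight $2n$, of the curvature and its covariant derivatives \cite{Gil}. We write $h_n^0$ for the corresponding density of the scalar Laplacian. Up to factors that depend only on the cutoff function, the coefficients in \eqref{HeatEq} are those of the large energy expansion of the spectral action.

Suppose that the metric is Einstein and that one half of its Weyl tensor vanishes. Let $W$ be the other half, viewed as a trace-free symmetric $3\times3$ matrix. The Weitzenb\"ock formula expresses $\nabla^*\nabla W$ in terms of $\mathrm{Scal}\cdot W$ and $W^2$. Gilkey's formula for $h_3$ therefore reduces to
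\begin{equation}\label{h3Eq}
h_3=C\det W+C_1\,\mathrm{Scal}\,\tr W^2+C_2\,\mathrm{Scal}^3+C_3\,\Delta\tr W^2,
\end{equation}
with universal rational constants. We shall find that $C=2/315$.

\subsection{Two transcendence criteria}

Let $X$ be a smooth projective curve over $\Qb$, let $\gamma$ be a path joining two distinct algebraic points, and let $\omega$ be a rational differential over $\Qb$ with no pole on $\gamma$. Put
\[
\Res\omega=\sum_P[P]\otimes\Res_P\omega\ \in\ \mathrm{Div}^0(X)\otimes_\Z\Qb .
\]

Baker's theorem \cite{Bak} states that if logarithms of algebraic numbers are linearly independent over $\Q$, then together with $1$ they are linearly independent over $\Qb$.

\begin{lemma}\label{BakerLem}
Let $X=\mathbb{P}^1$ with coordinate $F$, and let $\gamma$ run from $\infty$ to $0$. Then $\int_\gamma\omega\in\cL$. If this integral is algebraic, then $\sum_Pv(F(P))\Res_P\omega=0$ for every non-archimedean valuation $v:\Qb^\times\to\Q$, the sum being taken over the poles.
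\end{lemma}

\begin{proof}
By partial fractions, the integral is an algebraic number plus $\sum_P\Res_P\omega\cdot\log(-F(P))$, for suitable branches. If it is algebraic, Baker's theorem gives $\sum_PF(P)\otimes\Res_P\omega=0$ in $\Qb^\times\otimes_\Z\Qb$. Apply $v$.
\end{proof}

W\"ustholz's analytic subgroup theorem \cite{Wus,HubWus} states the following. Let $G$ be a connected commutative algebraic group over $\Qb$, and let $u\in\Lie G(\mathbb{C})$ satisfy $\exp u\in G(\Qb)$. Then the smallest $\Qb$-subspace of $\Lie G$ whose complexification contains $u$ is the Lie algebra of a connected algebraic subgroup.

We identify the Jacobian $J$ of $X$ with its dual. Each abelian subvariety $\cA\subset J$ then defines a quotient $J\to\cA^\vee$.

\begin{lemma}\label{WusLem}
Suppose that $X$ has positive genus. There is a non-zero abelian subvariety $\cA\subset J$, depending only on $\gamma$, with the following property. If $\int_\gamma\omega\in\cL$, then $\Res\omega$ maps to zero in $\cA^\vee(\Qb)\otimes_\Z\Qb$.
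\end{lemma}

\begin{proof}
Let $\cA$ be the smallest abelian subvariety whose complex Lie algebra contains the functional $\int_\gamma$ on holomorphic differentials. It is non-zero by Abel's theorem.

Let $G_0$ be the generalized Jacobian whose modulus is the polar divisor of $\omega$ \cite{Ser,HubWus}. The path defines $u_0\in\Lie G_0(\mathbb{C})$ with algebraic exponential, and $\omega$ defines a $\Qb$-linear form on $\Lie G_0$ whose value at $u_0$ is $\int_\gamma\omega$. The characters of the maximal torus of $G_0$ are the divisors of degree zero supported on the poles. Up to sign, the restriction of the linear form to this torus is $\Res\omega$, and the push-out of $G_0$ along a character is the extension of $J$ by $\mathbb{G}_m$ given by the class of the divisor.

Suppose that $\int_\gamma\omega=\beta_0+\sum_{i=1}^r\beta_i\log\alpha_i$ with algebraic $\alpha_i,\beta_i$. Take
\[
G=G_0\times\mathbb{G}_a\times\mathbb{G}_m^r,\qquad u=(u_0,1,\log\alpha_1,\dots,\log\alpha_r).
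\]
The linear form $\lambda=(\omega,-\beta_0,\dots,-\beta_r)$ kills $u$. Hence there is a connected subgroup $H$ with $u\in\Lie H(\mathbb{C})$ and $\lambda(\Lie H)=0$. Its image $\cA_1$ in $J$ contains $\cA$.

The kernel of $G\to J$ is the product of a torus $\mathbb{T}$ and a vector group, and its intersection with $H$ is the product of a subgroup $\mathbb{T}'\subset\mathbb{T}$ and a vector group. The restriction of $\lambda$ to $\Lie\mathbb{T}$ is a $\Qb$-linear combination of characters that are trivial on $\mathbb{T}'$. In the push-out of $G$ along such a character, the image of $H$ maps isomorphically onto $\cA_1$. So the push-out splits over $\cA$, and the corresponding divisor has trivial image in $\cA^\vee$. Since $\Res\omega$ is a combination of these divisors, the lemma follows.
\end{proof}

\section{Compact Bianchi IX gravitational instantons}\label{InstantonSec}

\subsection{The first order system}

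Formulas in the indices $1,2,3$ in this section are understood together with their cyclic permutations. Let $\sigma_i$ be left-invariant forms on $SU(2)$ with $d\sigma_1=\sigma_2\wedge\sigma_3$. We use the well-known description of the instantons by their connection coefficients, see for example \cite{CGLP}. Let $x_i(\nu)$ solve
\begin{equation}\label{ODEEq}
x_1'=b_2b_3,\qquad b_1=x_1-x_2x_3,
\end{equation}
and put
\begin{equation}\label{MetricEq}
B=b_1b_2b_3,\quad N_1=\frac{b_2b_3}{b_1},\quad m_1=x_1b_1,\quad g=B\,d\nu^2+\sum_iN_i\sigma_i^2 .
\end{equation}
Differentiation gives
\begin{equation}\label{RulesEq}
(\log b_1)'=N_1-m_2-m_3,\qquad m_1'=2B+m_2m_3-m_1(m_2+m_3).
\end{equation}
The volume form is $dV\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$, where
\[
V=\tfrac16(x_1^2+x_2^2+x_3^2)-\tfrac13x_1x_2x_3,\qquad dV=B\,d\nu=b_1\,dx_1 .
\]
We call a function of the $x_i$ \emph{symmetric} if it is invariant under permutations and under changes of two signs.

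\begin{lemma}\label{CurvLem}
The metric $g$ satisfies $\mathrm{Ric}=3g$, and one half of its Weyl tensor vanishes. With $M_i=N_i+m_i$, the eigenvalues of the other half are given by
\begin{equation}\label{WeylEq}
BW_1=N_1(M_2+M_3-2M_1)+(N_2-N_3)(M_2-M_3).
\end{equation}
The form $\tr W^2\,dV$ is the differential of a symmetric rational function.
\end{lemma}

\begin{proof}
Put $f_i=\sqrt B/b_i$, $e^0=\sqrt B\,d\nu$, $e^i=f_i\sigma_i$ and $\phi_1=(N_2+N_3-N_1)/b_1$. The Levi-Civita connections on the two halves of $\Lambda^2$ have components $(\frac12\phi_i\mp e_0f_i)\sigma_i$. By \eqref{RulesEq} we have $e_0f_i=\frac12\phi_i-x_i$. So the components are $x_i\sigma_i$ and $x_i^-\sigma_i$, with $x_i^-=\phi_i-x_i$. The first connection has curvature
\[
dx_1\wedge\sigma_1+b_1\,\sigma_2\wedge\sigma_3=e^0\wedge e^1+e^2\wedge e^3,
\]
which is the first assertion. The second then has curvature $(1+W_1)(e^2\wedge e^3-e^0\wedge e^1)$, that is,
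\[
x_1^--x_2^-x_3^-=(1+W_1)\,b_1,\qquad dx_1^-=-(1+W_1)\,dx_1 .
\]
Multiplying the first equation by $b_2b_3$ gives \eqref{WeylEq}. The two equations together give $(3+\tr W^2)\,dV=-3\,d\big(V(x^-)\big)$.
\end{proof}

\begin{lemma}\label{PolyLem}
We have $h_n=B^{-n}H_n(N_i,m_i,B)$, where $H_n$ is a polynomial over $\Q$ that is invariant under permutations of the indices. It is homogeneous of degree $2n$ if $N_i,m_i$ have degree $1$ and $B$ has degree $2$. The same holds for $h_n^0$.
\end{lemma}

\begin{proof}
We have
\[
de^1=B^{-1/2}\big((\log f_1)'\,e^0\wedge e^1+N_1\,e^2\wedge e^3\big).
\]
A curvature invariant of weight $2n$ is a universal polynomial of that weight in these structure functions and their derivatives along $e_0=B^{-1/2}\partial_\nu$. It is unchanged by relabeling the frame. Now apply \eqref{RulesEq}.
\end{proof}

The differentials that we shall study are
\[
\omega_n=h_n\,dV=B^{1-n}H_n\,d\nu,\qquad\omega_W=\det W\,dV .
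\]
Since $\Delta f\,dV=-d(f')$ for a function $f(\nu)$, formula \eqref{h3Eq} and Lemma \ref{CurvLem} show that
\begin{equation}\label{ExactEq}
\omega_0,\quad\omega_1,\quad\omega_2,\quad\omega_3-C\omega_W
\end{equation}
are differentials of symmetric rational functions with rational coefficients.

\subsection{The modular parametrization}

Let $z=r+s\tau$, $q=e^{2\pi i\tau}$ and $\xi=e^{2\pi iz}$. Hecke's Eisenstein series of weight one is
\begin{equation}\label{ZEq}
Z=s-\frac12-\sum_{m\geq0}\frac{q^m\xi}{1-q^m\xi}+\sum_{m\geq1}\frac{q^m/\xi}{1-q^m/\xi}.
\end{equation}
Let $\wp$ be the Weierstrass function divided by $(2\pi i)^2$, and let $e_1,e_2,e_3$ be its values at $\frac\tau2,\frac{1+\tau}2,\frac12$. With $(x)_\infty=\prod_{m\geq0}(1-xq^m)$, the functions $y_i=\sqrt{\wp(z)-e_i}$ are
\begin{equation}\label{yEq}
y_i=\epsilon_i\,\frac{(q_i\xi)_\infty(q_i/\xi)_\infty(q)_\infty^2}{(q\xi)_\infty(q/\xi)_\infty(q_i)_\infty^2},
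\end{equation}
where $(q_1,q_2,q_3)=(q^{1/2},-q^{1/2},-q)$, $\epsilon_1=\epsilon_2=\xi^{1/2}/(\xi-1)$ and $\epsilon_3=(\xi+1)/(2\xi-2)$.

Keep $(r,s)$ fixed and put $\partial=q\frac d{dq}-\frac1{12}E_2$. In this notation, the classical formulas for differentiation with respect to the periods \cite{FroSti} read
\[
\partial y_1=-Zy_2y_3+(2\wp-y_1^2)\,y_1,\qquad\partial Z=y_1y_2y_3-\wp Z .
\]
Since $3\wp=\sum y_i^2$, substitution shows that
\begin{equation}\label{SolEq}
x_i=\frac{y_i}Z,\qquad d\nu=-Z^2\,\frac{dq}q
\end{equation}
solves \eqref{ODEEq}. Let $Z_i$ be the value of $Z$ at $z$ plus the $i$-th half period. The addition formula gives
\begin{equation}\label{ZiEq}
Z_1=Z-\frac{y_2y_3}{y_1},\qquad b_i=\frac{y_iZ_i}{Z^2}.
\end{equation}
Up to signs and numbering, this is the two-parameter family of \cite{BabKor,FFM2} with theta characteristics $(s+\frac12,r+\frac12)$.

From now on $k\geq5$ is odd and $(r,s)$ has exact order $k$ modulo $\Z^2$. Let $X=X_1(k)$ be the modular curve that classifies elliptic curves with a point of order $k$. It is smooth and proper over $\Z[1/k]$, and its cusps are disjoint sections over $\Z[1/k,\zeta_k]$ \cite{KatMaz}. A \emph{fold} is a non-cuspidal zero on $X$ of the weight 3 form $Z_1Z_2Z_3$. Let $S$ be the set of folds and cusps.

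\begin{lemma}\label{PolesLem}
Symmetric rational functions over $\Q$ are rational functions on $X$ over $\Q$. The differentials $\omega_n$ and $\omega_W$ have poles only in $S$ and at the zeros of $Z$, and they have non-zero residues only in $S$.
\end{lemma}

\begin{proof}
Let $\lambda_m$ be the slope of the line through the points $z$ and $mz$ on the cubic $y^2=\prod(x-e_i)$. The addition formula for the Weierstrass zeta function gives $Z((m+1)z)-Z(mz)-Z(z)=\lambda_m$, whence
\begin{equation}\label{SlopeEq}
Z=-\frac1k\sum_{m=1}^{k-2}\lambda_m .
\end{equation}
So the generators $\sum x_i^2$, $\sum x_i^4$ and $x_1x_2x_3$ of the symmetric functions belong to $\Q(X)$. The location of the poles follows from Lemma \ref{PolyLem} and \eqref{ZiEq}.

A non-cuspidal zero of $Z$ is simple, because $\partial Z=y_1y_2y_3\neq0$ there. Near it $Z^2g$ is holomorphic and non-degenerate, so $W=O(Z^2)$ by conformal invariance. The structure functions are regular and $e_0$ is a regular multiple of $Z\partial_Z$. Hence all covariant derivatives of $W$ have frame components $O(Z^2)$. A complete contraction that is linear in $W$ reduces, by commuting derivatives, to traces and divergences of $W$, which vanish, plus terms of higher degree in $W$. Therefore $h_n$ is a constant plus $O(Z^4)$. Since $dV$ is exact and has a pole of order 4, the residue of $\omega_n$ is zero. The same argument applies to $\omega_W$.
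\end{proof}

Note that $\omega_0$ vanishes at a fold, whereas $\omega_W$ has a pole of order 8 there by \eqref{WeylEq}. We shall see that $\omega_3$ has non-zero residues at folds. The assertion in Corollary 7.2 of \cite{FFM2}, that all the densities have the same zeros and poles, therefore does not hold in general, and we make no use of it.

\subsection{The spectral action of Hitchin's orbifolds}

Take $(r,s)=(1/k,0)$ and $\tau=i\mu$ with $0<\mu<\infty$. Up to a constant, $Z$ and the $Z_i$ are the logarithmic derivatives at $1/k$ of the four Jacobi theta functions. They do not vanish, and $B>0$. Hitchin \cite{Hit1,Hit2} showed that the resulting metric, with principal orbit $SO(3)/(\Z/2)^2$, closes up to the orbifold $O_k$. It is smooth at $\mu=\infty$, and at $\mu=0$ it has the singular surface $\Sigma=\mathbb{RP}^2$ with local group $\Z/(k-2)$. Up to order and signs, $(x_1,x_2,x_3)$ tends at the two ends to
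\[
\big(\sec\tfrac\pi k,\ \sec\tfrac\pi k,\ 1\big)\qquad\text{and}\qquad\big(0,\ 0,\ \tfrac k{k-2}\big).
\]
As the local group has odd order, the orbifold cohomology with coefficients in $\Z/2$ is that of $S^4$, and there is a unique spin structure. For even $k$ the local group would not lift to the spin group.

Let $\gamma$ be the image in $X$ of the imaginary axis, oriented from the cusp $P_\infty$ to the cusp $P_0$. The differentials $\omega_n$ and $\omega_W$ are regular on $\gamma$, including its endpoints, because $V$ and the curvature invariants are bounded on $O_k$.

\begin{theorem}\label{PeriodThm}
For all $n\geq0$,
\[
a_{2n}(O_k)-\frac18\int_\gamma\omega_n\in\Qb .
\]
The $a_{2n}(O_k)$ span a finite-dimensional $\Qb$-vector space, and $a_0,a_2,a_4$ are algebraic.
\end{theorem}

\begin{proof}
The expansion \eqref{HeatEq} is the sum of the integral of the local expansion and of fixed point terms along $\Sigma$ \cite{Don,DGGW,Gil}. The integral of $\sigma_1\wedge\sigma_2\wedge\sigma_3$ over a principal orbit is $2\pi^2$, so the first part contributes $\frac18\int_\gamma\omega_n$.

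Each non-trivial element of the local group contributes the Laplace expansion of a Gaussian integral over the normal plane. Its terms are $(4\pi)^{-1}$ times integrals over $\Sigma$ of polynomials in the components of the curvature and its covariant derivatives, in a frame adapted to $\Sigma$. These polynomials have algebraic coefficients, since the rotation has finite order. The frame $e_0,\dots,e_3$ is parallel along the normal geodesic and tends to an adapted frame. The components in this frame are algebraic functions on $X$ over $\Qb$, so their limits at $P_0$ are algebraic. Finally $\Sigma$ is homogeneous, of area $2\pi k/(k-2)$. The fixed point terms are thus algebraic.

The poles of all the $\omega_n$ lie in one finite set. The first de Rham cohomology of its complement, relative to $\{P_0,P_\infty\}$, is finite-dimensional. The last assertion follows from \eqref{ExactEq}.
\end{proof}

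\section{Residues of $\omega_n$ in a hyperk\"ahler limit}\label{ResidueSec}

In this section we keep the equations for $d\sigma_1$ and $d\sigma_2$ but take $d\sigma_3=0$. For a parameter $A$, consider
\[
g_A=\Pi\,(d\kappa^2+\sigma_3^2)+\coth\kappa\;\sigma_1^2+\tanh\kappa\;\sigma_2^2,\qquad\Pi=e^{-2A\kappa}\sinh\kappa\cosh\kappa .
\]
This metric has the shape \eqref{MetricEq} with $(b_1,b_2,b_3)=(e^{-A\kappa}\sinh\kappa,e^{-A\kappa}\cosh\kappa,1)$. Its structure functions are those in the proof of Lemma \ref{PolyLem}, with prefactor $\Pi^{-1/2}$, and they obey the rules \eqref{RulesEq}, provided that one substitutes
\begin{equation}\label{LimitEq}
(N_1,N_2,N_3)=(\coth\kappa,\tanh\kappa,0),\quad(m_1,m_2,m_3)=(0,0,A),\quad B=0 .
\end{equation}
Hence, with $H_n$ evaluated at \eqref{LimitEq},
\[
\Omega_n:=h_n(g_A)\,\Pi\,d\kappa=\Pi^{1-n}H_n\,d\kappa,\qquad R_n(A):=\Res_{\kappa=0}\Omega_n\in\Q[A].
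\]
We define $\Omega_W,R_W$ from $\det W$, and $\Omega_n^0,R_n^0$ from $h_n^0$, in the same way. Modulo $N_3,m_1,m_2$, the right hand side of \eqref{WeylEq} and its two cyclic permutations are
\begin{equation}\label{WeylLimitEq}
(N_1-N_2)(m_3-2N_1-N_2),\quad(N_1-N_2)(N_1+2N_2-m_3),\quad(N_1-N_2)^2 .
\end{equation}

\begin{lemma}\label{RWLem}
We have $R_W(A)=\frac{128}{63}A(A^2-1)(A^2-4)(A^2-9)$.
\end{lemma}

\begin{proof}
Put $y=2\kappa$. Since $N_1-N_2=2/\sinh y$ and $N_1+N_2=2\coth y$, formula \eqref{WeylLimitEq} gives
\[
\Omega_W=-\frac{32\,e^{2Ay}}{\sinh^6y}\Big(A^2+9-6A\coth y+\frac8{\sinh^2y}\Big)dy .
\]
Let $I_m=\Res_{y=0}e^{2Ay}\sinh^{-m}y\,dy$. Then $I_2=2A$, and integration by parts gives $m(m+1)I_{m+2}=(4A^2-m^2)I_m$. Thus $I_6=\frac4{15}A(A^2-1)(A^2-4)$. Integrating the term with $\coth y$ by parts, we obtain
\[
R_W=-32\big((9-A^2)I_6+8I_8\big)=\tfrac{160}{21}(A^2-9)\,I_6 .\qedhere
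\]
\end{proof}

The polynomials $H_n$ are not known explicitly for general $n$. However, the metric $g_3$ turns out to be exactly solvable, and this determines one derivative of every $R_n$.

\begin{theorem}\label{BernoulliThm}
For every $n\geq3$,
\[
R_n'(3)=\frac{2^{6n-5}\,|B_{2n}|}{n\,(3n-2)\,(n-3)!}.
\]
In particular $R_n\neq0$, and the constant in \eqref{h3Eq} is $C=2/315$.
\end{theorem}

\begin{proof}
For a holomorphic function $u(z)$ with $|u|<1$, consider the semi-flat metric \cite{GSVY}
\[
g[u]=(1-|u|^2)\,|dz|^2+\frac{|d\zeta+u\,d\bar\zeta|^2}{1-|u|^2}.
\]
It is hyperk\"ahler, since the forms $dz\wedge(d\zeta+u\,d\bar\zeta)$ and $(1-|u|^2)\,dz\wedge d\bar z+d\zeta\wedge d\bar\zeta$ are closed. For $A>1$, put
\[
\sigma_3=d\theta,\qquad\sigma_1+i\sigma_2=\frac{e^{i\theta}\,d\zeta}{2A-2},\qquad u=e^{-2\kappa-2i\theta}=z^\delta,\qquad\delta=\frac2{A-1}.
\]
Then $g_A=(2A-2)^{-2}g[z^\delta]$.

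On a hyperk\"ahler metric one half-spin bundle is flat, and it contributes $2h_n^0$ to $h_n$. The $t$-derivative of the local supertrace of $K_t$ is, up to a constant factor, the divergence of the 1-form $Y\mapsto\mathrm{str}\big(Y\cdot(DK_t)(x,x)\big)$. For $n\neq2$ the contributions of the two half-spin bundles therefore differ by the divergence of a natural vector field. This changes $\Omega_n$ by the differential of a meromorphic function. Hence $R_n=4R_n^0$.

Let $\rho=|u|^2=e^{-4\kappa}$, so that $\Pi=\frac14\rho^{(A-1)/2}(1-\rho)$. We have $N_1N_2=1$ and $N_1+N_2=2(1+\rho)/(1-\rho)$. By the symmetry in Lemma \ref{PolyLem},
\[
\Omega_n^0=\rho^{-(n-1)(A-3)/2}\,\Xi(A,\rho)\,d\rho,
\]
where $\Xi$ is $\rho^{-n}(1-\rho)^{1-n}$ times a polynomial in $A$ and $(1-\rho)^{-1}$. Thus $\Xi\,d\rho$ has poles only at $0$ and $1$. In terms of the semi-flat metric,
\begin{equation}\label{XiEq}
\Xi=-\tfrac1{16}(2A-2)^{2n}\rho^{-n}Q,\qquad Q=|z|^{2n}(1-\rho)\,h_n^0\big(g[z^\delta]\big).
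\end{equation}

We claim that $\Res_{\rho=0}\Xi\,d\rho$ vanishes to second order at $A=3$. For general $u$, the function $(1-|u|^2)h_n^0(g[u])$ is a polynomial in $(1-|u|^2)^{-1}$ and the jets of $u$ and $\bar u$. Replacing $u(z)$ by $u(cz)$ rescales the metric by $|c|^{-2}$, for every $c\in\mathbb{C}^\times$. So each monomial contains exactly $n$ holomorphic and $n$ antiholomorphic derivatives. Expand in powers of $|u|^2$, put $u=z^\delta$ and average over $\arg u$. The coefficient of $\rho^{n-1}$ in $Q$ comes from monomials of degree $n-1$ in the jets of $u$ and of degree $n-1$ in those of $\bar u$. Each such monomial contains a derivative of $u$ of order at least 2, and likewise for $\bar u$. Each of these two factors is divisible by $\delta-1$, which proves the claim.

By the residue theorem, $\Res_{\rho=1}\Xi\,d\rho$ also vanishes to second order at $A=3$. Therefore
\[
(R_n^0)'(3)=-\frac{n-1}2\Res_{\rho=1}\big(\log\rho\;\Xi(3,\rho)\,d\rho\big).
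\]
By \eqref{XiEq}, $\Xi(3,\rho)=-16^{n-1}(1-\rho)h_n^0(g[z])$ is regular at $\rho=0$. It is thus a combination of the functions $(1-\rho)^{-m}$ with $m\geq2$. For each of these, both the last residue and the integral over $(-\infty,0)$ equal $1/(m-1)$. We obtain
\[
R_n'(3)=2(n-1)\,16^{n-1}\int_{-\infty}^0(1-\rho)\,h_n^0(g[z])\,d\rho ,
\]
and Lemma \ref{MehlerLem} gives the stated value. Finally $R_3=CR_W$ by \eqref{h3Eq}, while $R_3'(3)=4096/441$ and $R_W'(3)=10240/7$.
\end{proof}

\section{Arithmetics of the folds}\label{ArithSec}

Let $\ell$ be a prime not dividing $k$. Fix an embedding $\Qb\subset\Qb_\ell$, and let $v$ be the valuation with $v(\ell)=1$. The residue disc of a cusp is parametrized by the Tate curve, with parameter $t$. On this disc $q=t^a$ and $\xi=\zeta t^{as}$, where $s\in\frac1k\Z\cap[0,\frac12)$ has denominator $a$ and $\zeta^k=1$. The expansions \eqref{ZEq} and \eqref{yEq} are valid there. If $s$ has denominator $k$, there is exactly one such cusp and we may take $\zeta=1$. The cusp $P_\infty$ has $s=0$, and $P_0$ has $s=1/k$.

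For $s>0$ put $\eta=q^{1/2}/\xi$, so that $q=\xi^2\eta^2$. From \eqref{ZEq} we get
\begin{equation}\label{ZiSeriesEq}
Z_1=s+\eta\,\varphi(\xi,\eta),\qquad Z_2=s-\eta\,\varphi(\xi,-\eta),\qquad Z_3=s-\tfrac12+\xi\,\varphi_3(\xi,\eta^2),
\end{equation}
where $\varphi$ and $\varphi_3$ are power series over $\Z$ with constant term $1$. Hence
\begin{equation}\label{psiEq}
Z_1Z_2=s^2-\eta^2\psi,\qquad\psi\in\Z_\ell[[\xi,\eta^2]],\qquad\psi(0,0)=1-2s .
\end{equation}

\subsection{The action of inertia}

Let $j<k/2$ be a positive power of $\ell$. Let $\mathbb{D}_j$ be the disc with $s=j/k$, and put
\[
E=k-2j,\qquad A=\frac kE=\frac1{1-2s}.
\]
The integer $E$ is prime to $2jk$. On $\mathbb{D}_j$ we have $\xi=t^j$ and $\eta^2=t^E$, and $T=t\,\psi^{1/E}$ is a new coordinate defined over $\Z_\ell$. Since $2Z_3$ is a unit, the folds in $\mathbb{D}_j$ are the $E$ solutions of
\begin{equation}\label{FoldEq}
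T^E=s^2 .
\end{equation}
We shall only use $j=\ell$ and $j=4$. Then $v(s^2)$ is prime to $E$, so the inertia group contains an element $\iota$ that multiplies these solutions by a primitive $E$-th root of unity. This description, and the part of the next proof that concerns the cuspidal discs, are cases of Theorem 5.1 and Proposition 6.1 of \cite{Zap}.

\begin{lemma}\label{InertiaLem}
\begin{enumerate}
\item Suppose that $j=\ell$ is odd and $E\geq3$, or that $(k,j)=(15,4)$. Then \eqref{FoldEq} is the only cycle of $\iota$ on $S$ whose length is divisible by $E$.
\item If $k\leq9$ and $\ell=2$, every fold lies in a disc $\mathbb{D}_j$ with $j\in\{2,4\}$.
\item If $\ell=k-2$, the disc of $P_0$ contains exactly one fold and the disc of $P_\infty$ contains none.
\end{enumerate}
\end{lemma}

\begin{proof}
The cusps are fixed by inertia. Suppose first that $\ell$ is odd.

Let $P$ be a fold, say with $Z_1(P)=0$, whose reduction is not a cusp. \'Etale locally near this reduction, the $y_i$ and the differences of their squares are units, and $Z$ is regular by \eqref{SlopeEq}. At $P$ we have $Z=y_2y_3/y_1$ and $x_1=x_2x_3$. So $Z$ and the $x_i$ are units, and so are $b_2=(x_2^2-x_1^2)/x_2$ and $b_3$. By the Kodaira-Spencer isomorphism, $d\nu=-Z^2dq/q$ generates the relative differentials. As $db_1=b_2b_3\,d\nu$ at $P$, the function $b_1$ is an \'etale coordinate. By Hensel's lemma, $P$ is fixed by inertia.

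On a disc with $s=0$, the number $\xi$ is a primitive $k$-th root of unity. By \eqref{ZEq}, $Z_3$ and $Z_1Z_2/q$ are integral power series with the unit constant terms $(\xi-1)/(2\xi+2)$ and $-(\xi-\xi^{-1})^2$. There are no folds in such a disc.

On a disc with $s=j'/k>0$, we use \eqref{ZiSeriesEq} and \eqref{psiEq}. The product $Z_1Z_2$ has zeros only if $\ell\mid j'$, and $Z_3$ has zeros only if $\ell\mid k-2j'$. After an unramified change of coordinate, these zeros are the roots of an equation $T^b=\mathrm{const}$. The exponent is $b=a(1-2s)$, a divisor of $k-2j'$, in the first case, and $b=as$, a divisor of $j'$, in the second. The cycle lengths divide $b$. Taking $j'=1$ proves (3).

For (1), a disc of the first kind other than $\mathbb{D}_\ell$ has $k-2j'<E$. If $E\mid j'$ for a disc of the second kind, then $E<k/2$, so $\ell>k/4$ and $k-2j'\in\{\ell,3\ell\}$. Then $2j'=E\pm\ell$, so $E\mid\ell$, which is impossible.

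Now let $\ell=2$. The weight 3 form $Z_1Z_2Z_3$ has $\frac18k^2\prod_{p\mid k}(1-p^{-2})$ zeros on $X$. For $k=5,7,9,15$ this number is $3,6,9,24$. The form vanishes at the cusps with $s=0$, of which there are $2,3,3,4$. So there are at most $1,3,6,20$ folds. By \eqref{FoldEq}, the discs with $j\in\{2,4\}$ contain $1$, $3$, $5+1$ and $11+7$ of them. This proves (2). For $k=15$ it leaves at most two further folds, and the cycle lengths in $\mathbb{D}_2$ divide $11$. This completes (1).
\end{proof}

\subsection{The residues along a cycle}

The next lemma relates the residues at the points \eqref{FoldEq} to the polynomials of Section \ref{ResidueSec}.

\begin{lemma}\label{ExpansionLem}
Let $(\omega,R,n)=(\omega_W,R_W,3)$ with $\ell$ arbitrary, or let $(\omega,R)=(\omega_n,R_n)$ with $\ell$ odd and prime to the denominators of $H_n$. There are $c_i\in\Z_\ell$ such that, at every fold $T$ in $\mathbb{D}_j$,
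\[
\Res_T\omega=s^{2-2n}\sum_{i\geq0}c_i\,T^{(i+1-n)j},\qquad v(c_0)=v\big(64^{1-n}R(A)\big).
\]
\end{lemma}

\begin{proof}
Treat $\xi$ and $\eta$ as independent variables, and put
\[
w=\eta^2\psi/s^2,\qquad\cR=\Z_\ell[[\xi,\eta]]\big[\eta/s,\,(1-w)^{-1}\big].
\]
The elements $2Z$, $2y_3$, $\xi^{-1/2}y_1$, $\xi^{-1/2}y_2$, $Z_1/s$, $Z_2/s$ and $2Z_3$ are units of $\cR$. So $b_3$ is a unit, and
\[
b_1=4s\xi^{1/2}\beta_1,\qquad b_2=4s\xi^{1/2}\beta_2,
\]
with units $\beta_1,\beta_2$ that are exchanged by $\eta\mapsto-\eta$. It follows that $B$ is $16s^2\xi$ times a unit, that $N_1,N_2,m_3\in\cR$, and that $N_3,m_1,m_2\in8s\xi\cR$. We claim that
\begin{equation}\label{IntegralEq}
\omega=(s^2\xi)^{1-n}\,\Phi\,\frac{dt}t,\qquad\Phi\in\cR\text{ even in }\eta .
\end{equation}
Evenness follows from the symmetry in the indices $1,2$. For odd $\ell$, integrality follows from Lemma \ref{PolyLem} or \eqref{WeylEq}, since $d\nu=-kZ^2dt/t$.

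For $\ell=2$ we have $\beta_1\equiv\beta_2$ and $x_3\equiv1$ modulo $2\cR$. Hence $N_1-N_2=b_3(\beta_2^2-\beta_1^2)/(\beta_1\beta_2)\in4\cR$, and $N_1\equiv N_2\equiv m_3$ modulo $2\cR$. Also $N_3,m_1,m_2\in16\cR$. By \eqref{WeylLimitEq}, $BW_1$ and $BW_2$ lie in $8\cR$, and $BW_3\in16\cR$. Thus $B^3\det W\in2^{10}\cR$, while $Z^2B^{-2}$ is $2^{-10}(s^2\xi)^{-2}$ times a unit. This proves \eqref{IntegralEq}.

The substitution $(\xi,\eta^2)\mapsto(\xi\psi^{j/E},\eta^2\psi)$ is an automorphism of $\Z_\ell[[\xi,\eta^2]]$. On $\mathbb{D}_j$ the new variables are $T^j$ and $T^E=s^2w$, and the ratio of $dT/T$ to $dt/t$ is a unit of this ring. So \eqref{IntegralEq} becomes
\[
\omega=s^{2-2n}\sum_{i\geq0}T^{(i+1-n)j}\,\frac{\Phi_i(w)}{(1-w)^M}\,\frac{dT}T
\]
for some $M$, where each $\Phi_i$ is a power series over $\Z_\ell$ whose coefficients tend to zero. Near a fold $T_0$ we have $T=T_0w^{1/E}$. This gives the stated expansion, with
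\[
c_i=\Res_{w=1}\frac{w^{(i+1-n)j/E}\,\Phi_i(w)}{E\,w\,(1-w)^M}\,dw .
\]
These numbers lie in $\Z_\ell$, because a binomial series with exponent in $\Z_\ell$ is integral.

The term $i=0$ is obtained by keeping only the leading power of $\xi$ throughout, including in the change of coordinate. By \eqref{ZEq}, \eqref{yEq} and \eqref{ZiEq}, this amounts to setting $x_3=b_3=A$ and
\[
b_1=-4A^2\xi^{1/2}\big(s+(1-s)\eta\big),\qquad b_2=-4A^2\xi^{1/2}\big(s-(1-s)\eta\big),\qquad d\nu=-\frac{dq}{4A^2q}.
\]
The result is a rational differential in $t$. We compute its residue in the formal coordinate $\kappa$ defined by $(1-s)\eta=-se^{-2\kappa}$. Then $\xi=\xi_0e^{-2(A-1)\kappa}$, where $\xi_0/T_0^j$ is a unit. With $\beta^2=64A^4s^2\xi_0$ we find
\[
B=A\beta^2\,\Pi,\qquad(N_1,N_2,m_3)=A\,(\coth\kappa,\tanh\kappa,A),\qquad d\nu=d\kappa/A .
\]
By homogeneity, the term $i=0$ is $A^n\beta^{2-2n}$ times $\Omega_n$, or times $\Omega_W$. Its residue is $A^n\beta^{2-2n}R(A)$. As $A$ is a unit, this gives $v(c_0)$.
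\end{proof}

For any differential $\omega$ and any integer $i$, put
\[
\widehat\omega(i)=\frac1E\sum_{T^E=s^2}T^{ij}\Res_T\omega .
\]
In the situation of Lemma \ref{ExpansionLem}, with the convention $c_m=0$ for $m<0$, we have
\begin{equation}\label{FourierEq}
s^{2n-2}\,\widehat\omega(i)=\sum_{p\in\Z}c_{n-1-i+pE}\;s^{2jp}.
\end{equation}

\begin{corollary}\label{NonzeroCor}
We have $\widehat{\omega_W}(2)\neq0$ if $j=\ell\geq5$, and also if $(k,j)$ is one of $(5,2)$, $(7,2)$, $(9,2)$, $(9,4)$, $(11,3)$, $(15,4)$.
\end{corollary}

\begin{proof}
By \eqref{FourierEq} it suffices that $v(c_0)<2j\,v(j)$. Lemma \ref{RWLem} gives
\[
64^{-2}R_W(A)=\tfrac1{126}A^7s(1-s)(4s-1)(3-4s)(3s-1)(2-3s),
\]
so $v(c_0)=v\big(s(3-4s)(2-3s)/126\big)$. This is at most $1$ if $j=\ell\geq5$. In the six listed cases it equals $2,3,2,2,0,2$ respectively.
\end{proof}

\subsection{Points of infinite order on the Jacobian}

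Now let $k\geq11$, so that $X$ has positive genus. We call $j$ \emph{admissible} if $(k,j)=(15,4)$, or if $j=\ell$ is an odd prime not dividing $k$ such that
\begin{equation}\label{AdmEq}
d<E\quad\text{and}\quad d+E<\ell^2\qquad\text{for every divisor $d\leq k/11$ of $k$.}
\end{equation}

\begin{lemma}\label{AdmLem}
Every odd $k\geq11$ has an admissible $j$ to which Corollary \ref{NonzeroCor} applies.
\end{lemma}

\begin{proof}
Take $j=3$ for $k=11$, $j=4$ for $k=15$, and $j=5$ for $k=13,17,19,21,23$. In general \eqref{AdmEq} holds when $\sqrt{12k/11}\leq\ell<5k/11$. For $25\leq k\leq109$ take $\ell=11$, or $\ell=13$ if $11\mid k$. For $k\geq111$, Bertrand's postulate gives primes in $(k/10,k/5]$ and in $(k/5,2k/5]$. Their product exceeds $k$, so one of them does not divide $k$.
\end{proof}

Fix an admissible $j$. Let $\cD$ be the $\Q$-space of divisors of degree zero supported on $S$. Let $\cD_E$ be the summand on which the eigenvalues of $\iota$ are primitive $E$-th roots of unity. By Lemma \ref{InertiaLem}(1), $\cD_E$ is supported on the cycle \eqref{FoldEq}. It is isomorphic to $\Q(\zeta_E)$, so it is irreducible under $\iota$.

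\begin{lemma}\label{InfiniteLem}
For every non-zero abelian quotient $\mathcal{B}$ of $J$ defined over $\Q$, the map $\cD_E\to\mathcal{B}(\Qb)\otimes\Q$ is non-zero.
\end{lemma}

\begin{proof}
The Galois representations attached to distinct newforms are irreducible and non-isomorphic \cite{Rib}. The diamond operators and the Hecke operators prime to $k$ thus act by scalars on the isotypic components of the Tate module of $J$, and they preserve every abelian subvariety defined over $\Q$. So the differentials pulled back from $\mathcal{B}$ include a common eigenform $\alpha$ for these operators, defined over $\Qb$.

The Fricke involution, composed with a diamond automorphism, carries the parameter $t$ of $\mathbb{D}_j$ to the parameter $q$ at $P_\infty$, and it carries eigenforms to eigenforms. Hence there is a normalized newform $f(q)=q+\cdots$, of some level $M\mid k$, such that
\[
\alpha=\sum_{d\mid k/M}\lambda_d\,f(t^d)\,\frac{dt}t .
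\]
We have $M\geq11$, as there is no cusp form of weight 2 and smaller level. Scale $\alpha$ so that $\min_dv(\lambda_d)=0$, and let $d$ be the least index with $v(\lambda_d)=0$. The coefficients of $f$ are algebraic integers. In the coordinate $T$ we therefore have $\alpha=\sum_{m\geq1}\alpha_mT^m\,dT/T$, with integral $\alpha_m$ and with $\alpha_d$ a unit. Here $d\mid k$ and $d\leq k/11$. So $d$ is prime to $\ell E$, and $d<E$.

The $\ell$-adic abelian logarithm attached to $\alpha$ is a homomorphism $\mathcal{B}(\Qb_\ell)\to\Qb_\ell$. On divisors of degree zero supported in one residue disc it is computed by termwise integration \cite{Col}. Its linear extension takes the element $\sum_{T^E=s^2}[T]\otimes T^{-d}$ of $\cD_E\otimes\Qb_\ell$ to
\[
E\sum_{p\geq0}\frac{\alpha_{d+pE}}{d+pE}\,s^{2p}.
\]
The term $p=0$ is a unit. For $p\geq1$ we have $d+pE<pj^2\leq j^{2p}$, also when $(k,j)=(15,4)$. So the other terms have positive valuation, and the sum is non-zero.
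\end{proof}

\section{Transcendence of the coefficients $a_{2n}$}\label{MainSec}

We first combine Lemma \ref{InfiniteLem} with the analytic subgroup theorem.

\begin{lemma}\label{CriterionLem}
Let $k\geq11$ and let $j$ be admissible. Let $\mathcal{V}$ be the $\Qb$-span of some of the differentials $\omega_n,\omega_W$. Suppose that each non-zero $\omega\in\mathcal{V}$ has $\widehat\omega(i)\neq0$ for some $i$ prime to $E$. Then $\int_\gamma\omega\notin\cL$ for every non-zero $\omega\in\mathcal{V}$.
\end{lemma}

\begin{proof}
Let $\cA$ be as in Lemma \ref{WusLem}. The sum $\cA'$ of its conjugates $\sigma\cA$, for $\sigma\in\mathrm{Gal}(\Qb/\Q)$, is non-zero and defined over $\Q$. The map $\cA'^\vee\to\prod_\sigma(\sigma\cA)^\vee$ has finite kernel. By Lemma \ref{InfiniteLem}, there is a $\sigma$ such that the kernel $\mathcal{K}$ of $\cD\to(\sigma\cA)^\vee(\Qb)\otimes\Q$ does not contain $\cD_E$.

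Since $J$ has good reduction at $\ell$, inertia acts trivially on its Tate modules at other primes, and so it preserves every abelian subvariety. Hence $\mathcal{K}$ is stable under $\iota$, and it contains its own projection to $\cD_E$. As $\cD_E$ is irreducible, this projection is zero.

Suppose that $\omega\in\mathcal{V}$ and $\int_\gamma\omega\in\cL$. Applying $\sigma$ to the conclusion of Lemma \ref{WusLem}, we get $\Res(\sigma\omega)\in\mathcal{K}\otimes\Qb$. For $i$ prime to $E$, the functional that defines $\widehat{\sigma\omega}(i)$ factors through the projection to $\cD_E\otimes\Qb$, so $\widehat{\sigma\omega}(i)=0$. The space $\mathcal{V}$ is spanned by differentials defined over $\Q$, so $\sigma\omega\in\mathcal{V}$. Therefore $\omega=0$.
\end{proof}

\subsection{The coefficient $a_6$}

\begin{theorem}\label{a6Thm}
For every odd $k\geq5$, the number $a_6(O_k)$ is transcendental. If $k\leq9$, all the $a_{2n}(O_k)$ belong to $\cL$. If $k\geq11$, then $a_6(O_k)\notin\cL$.
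\end{theorem}

\begin{proof}
By Theorem \ref{PeriodThm}, \eqref{ExactEq} and Theorem \ref{BernoulliThm},
\begin{equation}\label{a6Eq}
a_6(O_k)-\frac1{1260}\int_\gamma\omega_W\in\Qb .
\end{equation}
For $k\geq11$, choose $j$ by Lemma \ref{AdmLem}. Since $E$ is odd, Corollary \ref{NonzeroCor} shows that Lemma \ref{CriterionLem} applies to the line spanned by $\omega_W$. So $a_6(O_k)\notin\cL$.

For $k=5,7,9$ the curve $X$ has genus zero, and all the coefficients lie in $\cL$ by Lemma \ref{BakerLem}. Take first $\ell=2$. By Corollary \ref{NonzeroCor}, each disc $\mathbb{D}_j$ with $j\in\{2,4\}$ and $j<k/2$ contains a fold at which $\omega_W$ has a non-zero residue. The folds in one disc are conjugate, and $\omega_W$ is defined over $\Q$. By Lemma \ref{InertiaLem}(2), the residue is non-zero at every fold.

Now take $\ell=k-2$, which is prime. Let $F$ be the coordinate on $X$ with $F(P_0)=0$, $F(P_\infty)=\infty$ and $F=1$ at a third cusp. Then $v(F(P))\neq0$ exactly when $P$ lies in the disc of $P_0$ or of $P_\infty$. By Lemmas \ref{PolesLem} and \ref{InertiaLem}(3), the sum $\sum_Pv(F(P))\Res_P\omega_W$ has exactly one non-zero term. Lemma \ref{BakerLem} shows that $a_6(O_k)$ is transcendental.
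\end{proof}

As an illustration, let $k=5$. For the point $(0,0)$ on the curve $y^2+(1-c)xy-cy=x^3-cx^2$, formula \eqref{SlopeEq} gives $Z=(c-3)/10$. In the coordinate $\chi=(8c+6)/(c-3)$ the path $\gamma$ runs from $5-3\sqrt5$ to $-2$, and \eqref{WeylEq} gives
\[
\omega_W=\frac{5\cdot2^{13}}9\cdot\frac{37\chi^4-50\chi^3+600\chi^2+4900\chi+6400}{\chi^8(\chi-8)^3}\,d\chi .
\]
The residue at the fold $\chi=0$ is $-14175/1024$. Its $2$-adic valuation is $-10$, in agreement with Lemma \ref{ExpansionLem}. By \eqref{a6Eq},
\[
a_6(O_5)-\frac{45}{4096}\log\frac{25-10\sqrt5}3\in\Qb .
\]

\subsection{The general coefficients}

\begin{theorem}\label{AllThm}
For every $m\geq3$ there is a $k_0(m)$ such that, for all odd $k\geq k_0(m)$, the numbers
\[
a_6(O_k),\ a_8(O_k),\ \dots,\ a_{2m}(O_k)
\]
are linearly independent over $\Qb$ modulo $\cL$. In particular, each of them is transcendental.
\end{theorem}

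\begin{proof}
For each odd prime $p<m$, choose a residue class modulo $p$ different from $0$ and from $k/2$. By the prime number theorem in arithmetic progressions, for large $k$ there is a prime $\ell\in(k/3,2k/5)$ in all of these classes. It does not divide $k$. For large $k$, the index $j=\ell$ is admissible, and $E=k-2\ell$ exceeds $m$ and is prime to $(m-1)!$. Moreover $\ell$ is prime to the denominators of $H_3,\dots,H_m$.

By Theorem \ref{BernoulliThm}, the polynomial $R_n\in\Q[A]$ is non-zero for $n\geq3$. Let $o_n$ be its order of vanishing at $1$. Since $A-1=2\ell/E$ has valuation $1$, we have $v(R_n(A))=o_n$ for $3\leq n\leq m$ when $\ell$ is large.

Let $c_{n,i}$ be the coefficients attached to $\omega_n$ in Lemma \ref{ExpansionLem}. Consider the square matrix
\[
\big(s^{2n-2}\,\widehat{\omega_n}(i)\big)_{3\leq n\leq m,\ 2\leq i\leq m-1}.
\]
Since $E>m$, there are no terms with $p<0$ in \eqref{FourierEq}. So the entries lie in $\Z_\ell$ and are congruent to $c_{n,n-1-i}$ modulo $\ell^{2\ell}$. Modulo $\ell^{2\ell}$ the matrix is thus triangular, with diagonal entries $c_{n,0}$ of valuation $o_n$. It is invertible once $2\ell>o_3+\dots+o_m$.

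Hence $\omega_3,\dots,\omega_m$ are linearly independent, and their span satisfies the hypothesis of Lemma \ref{CriterionLem}. Theorem \ref{PeriodThm} completes the proof.
\end{proof}

A $1$-motive is mixed Tate exactly when its abelian part is zero. Over $\Qb$, all the periods of such a $1$-motive lie in $\cL$, see \cite{HubWus}. Together with Theorem \ref{PeriodThm}, the two theorems therefore have the following consequence.

\begin{corollary}
Let $k$ be odd. If $n=3$ and $k\geq11$, or if $n\geq3$ and $k\geq k_0(n)$, then no $1$-motive over $\Qb$ that has $a_{2n}(O_k)$ as a period is mixed Tate. The dimension of the $\Qb$-span of all the coefficients of $O_k$ is finite for each $k$ and tends to infinity with $k$.
\end{corollary}

\section{Conclusions}

The rationality and mixed Tate properties of the Seeley-de Witt densities do not survive the integration in time. On Hitchin's instantons, the three coefficients that make up the usual gravitational action are algebraic. The next one is transcendental as soon as the metric is not round, and it detects whether $X_1(k)$ has positive genus. The first case in which logarithms do not suffice is $O_{11}$, where the curve is an elliptic curve of conductor $11$. Each higher coefficient contributes a new period when $k$ is large. Thus the modularity found in \cite{FFM2} can be seen in the Dirac spectrum of a compact geometry.

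Some questions remain. We have not made $k_0(m)$ explicit. For fixed $k$ the coefficients satisfy infinitely many linear relations, and we do not know whether each $a_{2n}(O_k)$ with $n\geq3$ is transcendental. Finally, our results exclude all expressions by mixed Tate $1$-motives. To exclude an accidental equality with a mixed Tate period of higher weight, such as a multiple zeta value, one would need cases of Grothendieck's period conjecture that are not known.

\appendix

\section{The heat expansion of the metric $g[z]$}\label{MehlerApp}

We prove here the formula used in Theorem \ref{BernoulliThm}. Recall that $h_n^0(g[z])$ is a rational function of $\rho=|z|^2$.

\begin{lemma}\label{MehlerLem}
For $n\geq3$,
\[
\int_{-\infty}^0(1-\rho)\,h_n^0(g[z])\,d\rho=\frac{4^{n-1}\,|B_{2n}|}{n(n-1)(3n-2)\,(n-3)!}.
\]
\end{lemma}

\begin{proof}
The volume density of $g[z]$ is $1-\rho$. On functions of the form $f(z)e^{i\,\mathrm{Re}(\bar p\zeta)}$, the operator $(1-\rho)(\Delta+\lambda)$ acts as
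\[
L=-\nabla_z^2+U,\qquad U=|p-z\bar p|^2+\lambda(1-\rho).
\]
With $K=|p|^2$, completing the square gives
\[
U=\epsilon^2|z-z_0|^2+U_0,\qquad\epsilon^2=K-\lambda,\qquad U_0=-\frac{\lambda^2}{K-\lambda}.
\]
So $L$ is a harmonic oscillator. By Mehler's formula, its local heat expansion is obtained by expanding
\begin{equation}\label{MehlerEq}
e^{-TL}(z,z)=\frac{\epsilon}{2\pi\sinh2\epsilon T}\exp\Big(-TU_0-(U-U_0)\frac{\tanh\epsilon T}\epsilon\Big).
\end{equation}
The terms of this expansion are universal polynomials in the derivatives of $U$, so the formula holds for either sign of $\epsilon^2$.

Expand \eqref{MehlerEq} in $\epsilon$ at fixed $U$ and $U_0$. The term in $\epsilon^{2n}$ collects the contributions with $2n$ derivatives of $U$. Its coefficient is a combination of the functions $T^{2n+b-1}(U-U_0)^be^{-TU}$ with $0\leq b\leq n$. Let $\Gamma_n(U,U_0)$ be the integral of this coefficient over $T>0$. It is a combination of the monomials $U_0^bU^{-2n-b}$ with $0\leq b\leq n$.

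The function $\epsilon^{2n}\Gamma_n$ is the homogeneous term of order $-2-2n$ in the parametric symbol of $L^{-1}$, integrated over the momenta dual to $z$. With respect to the Riemannian volume, the kernel of $(\Delta+\lambda)^{-1}$ is that of $L^{-1}$ integrated against $d^2p/(2\pi)^2$. The Laplace transform of $(4\pi t)^{-2}t^n$ is $(4\pi)^{-2}(n-2)!\,\lambda^{1-n}$. Setting $\lambda=1$, we therefore have
\begin{equation}\label{SymbolEq}
h_n^0(g[z])=\frac{4\pi}{(n-2)!}\cdot\frac1\pi\int\epsilon^{2n}\,\Gamma_n(U,U_0)\,d^2p .
\end{equation}
Here
\[
\epsilon^{2n}U_0^bU^{-2n-b}=(-1)^n(1-K)^{3n-c}\,U^{-c},\qquad c=2n+b .
\]

We integrate these monomials, first over $p$ for $0\leq\rho<1$ and then over $\rho$. Let $0\leq i\leq n$ and $w=1/(1-\rho)$. The radial integral is a beta integral, and the angular integral is Laplace's integral for the Legendre polynomial $P_i$. They give
\[
\frac1\pi\int K^iU^{-c}\,d^2p=\frac{i!\,(c-i-2)!}{(c-1)!}\,w^cP_i(2w-1).
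\]
We have $(1-\rho)\,d\rho=w^{-3}dw$, and $c-3\geq i$ because $n\geq3$. The classical formula
\[
\int_0^1w^{c-3}P_i(2w-1)\,dw=\frac{(c-3)!^2}{(c-3-i)!\,(c-2+i)!}
\]
then yields
\[
\int_{-\infty}^0(1-\rho)\Big(\frac1\pi\int K^iU^{-c}\,d^2p\Big)d\rho=\frac1{(c-1)(c-2)}\int_0^1(1-K)^{c-3}\,(c-2-K\partial_K)K^i\,dK .
\]
By linearity we may replace $K^i$ with $(1-K)^{3n-c}$. The right hand side becomes
\[
\frac{(c-2)(3n-3)+3n-c}{(c-1)(c-2)(3n-2)(3n-3)}=\int_1^\infty\frac{(3n-2)U-2}{(3n-2)(3n-3)}\;U^{-c}\,dU .
\]
The weight in the last integral does not depend on $c$, so we can sum the monomials again. By \eqref{SymbolEq}, the integral in the lemma equals
\begin{equation}\label{JEq}
\frac{4\pi}{(n-2)!}\cdot\frac{(3n-4)J_0+(3n-2)J_1}{(3n-2)(3n-3)},\qquad J_a=(-1)^n\int_1^\infty(U-1)^a\,\Gamma_n(U,1)\,dU .
\end{equation}

To compute $J_0$ and $J_1$, put $U_0=1$ in \eqref{MehlerEq}, replace $\epsilon$ by $i\epsilon$, and integrate over $U$ before $T$. This is legitimate for the coefficient of $\epsilon^{2n}$, by absolute convergence. The two integrals over $U$ are
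\[
e^{-T}\,\frac{\epsilon^2}{4\pi\sin^2\epsilon T}\qquad\text{and}\qquad-\frac12\,e^{-T}\,\partial_T\frac{\epsilon^2}{4\pi\sin^2\epsilon T}.
\]
The coefficient of $x^{2n-2}$ in $1/\sin^2x$ is $(2n-1)4^n|B_{2n}|/(2n)!$. Hence
\[
J_0=\frac1{4\pi}\cdot\frac{4^n|B_{2n}|}{2n},\qquad J_1=-\frac12J_0 .
\]
The numerator in \eqref{JEq} is $\frac32(n-2)J_0$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BabKor} M. V. Babich, D. A. Korotkin, \emph{Self-dual $SU(2)$-invariant Einstein metrics and modular dependence of theta functions}, Lett. Math. Phys. 46 (1998).

\bibitem{Bak} A. Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.

\bibitem{BelBro} P. Belkale, P. Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. 116 (2003).

\bibitem{BrSch} F. Brown, O. Schnetz, \emph{A K3 in $\phi^4$}, Duke Math. J. 161 (2012).

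\bibitem{ChaConSAP} A. H. Chamseddine, A. Connes, \emph{The spectral action principle}, Comm. Math. Phys. 186 (1997).

\bibitem{ChaConRW} A. H. Chamseddine, A. Connes, \emph{Spectral action for Robertson-Walker metrics}, J. High Energy Phys. (2012).

\bibitem{Col} R. F. Coleman, \emph{Torsion points on curves and $p$-adic abelian integrals}, Ann. of Math. 121 (1985).

\bibitem{CGLP} M. Cveti\v{c}, G. W. Gibbons, H. L\"u, C. N. Pope, \emph{Bianchi IX self-dual Einstein metrics and singular $G_2$ manifolds}, arXiv:hep-th/0206151.

\bibitem{Don} H. Donnelly, \emph{Spectrum and the fixed point sets of isometries I}, Math. Ann. 224 (1976).

\bibitem{DGGW} E. B. Dryden, C. S. Gordon, S. J. Greenwald, D. L. Webb, \emph{Asymptotic expansion of the heat kernel for orbifolds}, arXiv:0805.3148.

\bibitem{FFM1} W. Fan, F. Fathizadeh, M. Marcolli, \emph{Spectral action for Bianchi type-IX cosmological models}, arXiv:1506.06779.

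\bibitem{FFM2} W. Fan, F. Fathizadeh, M. Marcolli, \emph{Modular forms in the spectral action of Bianchi IX gravitational instantons}, arXiv:1511.05321.

\bibitem{FFM3} W. Fan, F. Fathizadeh, M. Marcolli, \emph{Motives and periods in Bianchi IX gravity models}, arXiv:1709.08082.

\bibitem{FGK} F. Fathizadeh, A. Ghorbanpour, M. Khalkhali, \emph{Rationality of spectral action for Robertson-Walker metrics}, arXiv:1407.5972.

\bibitem{FatMar} F. Fathizadeh, M. Marcolli, \emph{Periods and motives in the spectral action of Robertson-Walker spacetimes}, arXiv:1611.01815.

\bibitem{FroSti} G. Frobenius, L. Stickelberger, \emph{Ueber die Differentiation der elliptischen Functionen nach den Perioden und Invarianten}, J. Reine Angew. Math. 92 (1882).

\bibitem{Gil} P. B. Gilkey, \emph{Invariance theory, the heat equation, and the Atiyah-Singer index theorem}, second edition, CRC Press, 1995.

\bibitem{GSVY} B. R. Greene, A. Shapere, C. Vafa, S.-T. Yau, \emph{Stringy cosmic strings and noncompact Calabi-Yau manifolds}, Nuclear Phys. B 337 (1990).

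\bibitem{Hit1} N. J. Hitchin, \emph{Twistor spaces, Einstein metrics and isomonodromic deformations}, J. Differential Geom. 42 (1995).

\bibitem{Hit2} N. J. Hitchin, \emph{A new family of Einstein metrics}, in Manifolds and geometry (Pisa, 1993), Cambridge University Press, 1996.

\bibitem{HubWus} A. Huber, G. W\"ustholz, \emph{Transcendence and linear relations of $1$-periods}, Cambridge University Press, 2022; arXiv:1805.10104.

\bibitem{KatMaz} N. M. Katz, B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton University Press, 1985.

\bibitem{Maz} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978).

\bibitem{Rib} K. A. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, in Lecture Notes in Math. 601, Springer, 1977.

\bibitem{Ser} J.-P. Serre, \emph{Algebraic groups and class fields}, Springer, 1988.

\bibitem{Tod} K. P. Tod, \emph{Self-dual Einstein metrics from the Painlev\'e VI equation}, Phys. Lett. A 190 (1994).

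\bibitem{Wus} G. W\"ustholz, \emph{Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen}, Ann. of Math. 129 (1989).

\bibitem{Zap} L. Zapponi, \emph{Lam\'e curves with bad reduction}, arXiv:math/0611429.

\end{thebibliography}

\end{document}
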